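\documentclass[english]{amsart}
\usepackage{amssymb,array}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=8mm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kb}{\overline{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
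\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inn}{inn}

\title[Forms of almost homogeneous varieties: short proofs]{Forms of almost homogeneous varieties:\\ short proofs of the classification theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two classification theorems of Moser-Jauslin and Terpereau on forms of almost homogeneous varieties. First, we obtain the Luna-Vust theory over a perfect field by transport of structure, with no use of $B$-charts. Then we determine the equivariant real forms of $\SL_2(\C)/H$, for $H$ finite, together with their real loci. The forms correspond to Hermitian or skew-Hermitian cosets of $H$, and the real loci are read off from the half-turns of finite rotation groups. This replaces both the cohomological and the computer calculations of the original proof.
\end{abstract}

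\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $k$ be a perfect field with algebraic closure $\kb$, and put $\Gamma=\Gal(\kb/k)$. Let $F$ be a connected linear algebraic group over $k$, and put $G=F_{\kb}$. A \emph{$(k,F)$-form} of a $G$-variety $X$ is an $F$-variety that becomes $G$-isomorphic to $X$ over $\kb$. When $X$ has a dense orbit, the search for its forms splits into two questions: what are the forms of the orbit, and which of them extend to $X$?

Moser-Jauslin and Terpereau answer the second question for every reductive group \cite[Theorem~4.12]{MJT}, and the first one for $\SL_2$-threefolds over $\R$ \cite[Theorem~1.5]{MJT}. Their classification of the real forms of almost homogeneous $\SL_2$-threefolds, continued by Moulin \cite{Mou} and surveyed in \cite{Ter}, rests on these two theorems. The purpose of this article is to prove both of them, at full strength, by simpler arguments.

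\subsection{Overview of the article}

\subsubsection*{Luna-Vust theory over perfect fields \emph{(\S~\ref{sec:LV})}}
Let $F$ be reductive and let $X_0$ be an $F$-variety. An \emph{$F$-model} of $X_0$ is an $F$-variety $X$ with an equivariant birational map $X_0\dashrightarrow X$. Two models are \emph{equivalent} if the induced birational map between them is an isomorphism. Over $\kb$, Luna-Vust \cite{LV} and Timashev \cite{Tim} classified the $G$-models $Z$ by their \emph{colored data} $\FF(Z)$. The group $\Gamma$ acts on such data; the definitions are recalled in \S\S~\ref{sec:LV1}-\ref{sec:LV2}.

\begin{theorem}[{\cite[Theorem~4.12]{MJT}}]\label{th:LV}
The map $X\mapsto\FF(X_{\kb})$ is a bijection from the equivalence classes of $F$-models of $X_0$ onto the collections $\FF$ such that
\begin{enumerate}
\item $\FF$ is admissible, so that $\FF=\FF(Z)$ for a $G$-model $Z$ of $X_{0,\kb}$;
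\item $\FF$ is $\Gamma$-stable; and
\item $Z$ is covered by $\Gamma$-stable affine open subsets.
\end{enumerate}
\end{theorem}

The spherical case is due to Huruguen \cite{Hur}; see also Wedhorn \cite{Wed}. The point to be proved is that (2) makes the birational action of $\Gamma$ on $Z$ regular. In \cite{MJT} this is checked chart by chart, using the local structure theorem and the description of $B$-charts as intersections of valuation rings. We let $\Gamma$ act instead on the set of all $G$-models. The map $Z\mapsto\FF(Z)$ is then injective and equivariant, so $Z$ is fixed exactly when $\FF(Z)$ is.

Comparing a variety with its Galois conjugates is of course an old idea. For spherical homogeneous spaces it is combined with a uniqueness theorem by Borovoi \cite{Bor}, who follows Akhiezer and Cupit-Foutou.

\subsubsection*{Real forms of $\SL_2$-threefolds \emph{(\S~\ref{sec:SL2})}}
Now let $G=\SL_2(\C)$ and $U=\SU_2$. Write $g^*$ for the conjugate transpose of $g$, and let $e=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Up to conjugation by an inner automorphism, $G$ has two real group structures, namely
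\[
\sigma(g)=\ep^{-1}(g^*)^{-1}\ep\qquad\text{with }\ep=1\text{ or }\ep=e .
\]
The first is $\sigma_c$, with $G^\sigma=U$. The second is the complex conjugation $\sigma_s$, with $G^\sigma=\SL_2(\R)$. Let $\Sigma$ be the conjugacy class of $\ep$ in $U$; it is a point or a $2$-sphere. Every finite subgroup of $G$ is conjugate to a subgroup of $U$.

\begin{theorem}\label{th:SL2}
Let $H\subseteq U$ be a finite subgroup, and let $\sigma\in\{\sigma_c,\sigma_s\}$ correspond to the real form $F$ of $G$.
\begin{enumerate}
\item The equivalence classes of $(G,\sigma)$-equivariant real structures on $G/H$, and so the isomorphism classes of its $(\R,F)$-forms, are in bijection with the $N_U(H)$-conjugacy classes of cosets
\[
C=uH\quad\text{with}\quad u\in N_U(H),\quad u^2\in\ep^2H .
\]
The structure attached to $C$ is $\mu_C\colon gH\mapsto(g^*\ep)^{-1}C$.
\item The connected components of the real locus of $\mu_C$ are its $G^\sigma$-orbits. The map $g\mapsto g^*\ep g$ identifies them with the $H$-conjugacy classes in $C\cap\Sigma$.
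\item The resulting real structures and real loci are those listed in Appendix~\ref{ap:table}.
\end{enumerate}
\end{theorem}

Part (3) is \cite[Theorem~1.5]{MJT}. The original proof computes each normalizer $N_G(H)$, then each set $\mathrm{H}^1(\Gamma,N_G(H)/H)$, and then solves a matrix equation for each real locus. Three of these equations are left to a computer. Here (1) and (2) are proved for all $H$ and both $\sigma$ at once. To deduce (3), it remains to list the subgroups of index two and the half-turns in the finite rotation groups.

The tools are classical. The reduction to $U$ is the polar decomposition argument behind the Borel-Serre description of the cohomology of compact groups (\cite[Th\'eor\`eme~6.8]{BS}, \cite[III.4.5]{Ser}). Part (2) is a concrete instance of the usual parametrization of real orbits \cite[I.5.4]{Ser}. Treating two inner forms together by means of the central element $\ep^2$ is the idea of strong real forms; see \cite{AT}.

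\subsection{Foreword}
Sections~\ref{sec:LV} and~\ref{sec:SL2} can be read independently, and no result of \cite{MJT} is used. Besides Galois descent, the proof of Theorem~\ref{th:LV} quotes only the Luna-Vust theorem over $\kb$, and that of Theorem~\ref{th:SL2} quotes only Klein's list of finite subgroups. The proofs in \cite{MJT} start from these results too.

For completeness, \S~\ref{sec:compl} contains brief proofs of \cite[Theorems~1.3 and~5.7]{MJT}; we claim no new idea there. We do not return to the examples or to the minimal smooth completions studied in \cite{MJT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Varieties are separated, of finite type, geometrically integral and normal. Algebraic groups and their subgroups are smooth, and over $\kb$ we identify them with their groups of points. We write $\inn_g$ for the conjugation by $g$. The $G$-automorphisms of $G/H$ are the maps $gH\mapsto gb^{-1}H$ with $b\in N_G(H)$.

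\subsection{Forms and descent data}
A \emph{descent datum} on a $\kb$-variety $X$ is a semilinear action $\mu$ of $\Gamma$ whose restriction to some open subgroup $\Gal(\kb/k')$ comes from a $k'$-form of $X$. It is \emph{effective} if $X$ is covered by $\Gamma$-stable affine open subsets. A cover by $\Gamma$-stable quasiprojective open subsets suffices, so every descent datum on $G/H$ is effective. Galois descent states that extension of scalars is an equivalence from $k$-varieties to $\kb$-varieties with an effective descent datum (see \cite[\S~2]{BS}, \cite[\S~2]{BG}).

Let $\rho$ be the descent datum on $G$ given by $F$. A descent datum $\mu$ on a $G$-variety $X$ is \emph{$(G,\rho)$-equivariant} if $\mu_\gamma(g\cdot x)=\rho_\gamma(g)\cdot\mu_\gamma(x)$. Two such data are \emph{equivalent} if they are conjugate under $\Aut^G(X)$. By descent, the isomorphism classes of $(k,F)$-forms of $X$ correspond to the equivalence classes of effective $(G,\rho)$-equivariant descent data.

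For $k=\R$, the data $\rho$ and $\mu$ amount to antiregular involutions: a \emph{real group structure} $\sigma$ on $G$ and a \emph{$(G,\sigma)$-equivariant real structure} $\mu$ on $X$. The \emph{real locus} of $\mu$ is its set of fixed points. If $\sigma$ is replaced by $\inn_g\circ\,\sigma\circ\inn_g^{-1}$, then $\mu\mapsto g\circ\mu\circ g^{-1}$ carries over the real structures, their equivalences and their real loci. Also, replacing $H$ by a conjugate only changes the base point of $G/H$. So the assumptions on $\sigma$ and $H$ in Theorem~\ref{th:SL2} lose no generality.

\section{Luna-Vust theory over perfect fields}\label{sec:LV}
In this section we prove Theorem~\ref{th:LV}. We fix a Borel subgroup $B$ of the reductive group $G$, and we denote by $K$ the function field of $X_{0,\kb}$.

\subsection{The algebraically closed case}\label{sec:LV1}
A $\kb$-variety with function field $K$ is separated, so it is determined by the set of its local rings, viewed as subrings of $K$. Following \cite{LV}, we identify it with this set. A $G$-model is then such a variety on which the birational $G$-action is regular, and equivalent $G$-models are \emph{equal}.

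Let $\V^G$ be the set of $G$-invariant valuations of $K$ that are \emph{geometric}, i.e.\ given by the order of vanishing along a prime divisor of some variety with function field $K$. Let $\DD^B$ be the set of \emph{colors}, i.e.\ of prime divisors that are $B$-stable but not $G$-stable. All $G$-models have the same colors, since any two of them share a $G$-stable dense open subset. We identify prime divisors with their valuations.

For a $G$-orbit $Y$ in a $G$-model $Z$, let $\V_Y^G\subseteq\V^G$ be the set of $G$-stable prime divisors of $Z$ containing $Y$, and let $\DD_Y^B\subseteq\DD^B$ be the set of colors containing $Y$. The \emph{colored data} of $Z$ are
\[
\FF(Z)=\{(\V_Y^G,\DD_Y^B)\mid Y\text{ is a $G$-orbit of }Z\}.
\]

\begin{theorem}[Luna-Vust, Timashev; {\cite[\S~14]{Tim}}]\label{th:closed}
The map $Z\mapsto\FF(Z)$ is a bijection from the $G$-models of $X_{0,\kb}$ onto the admissible collections of pairs.
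\end{theorem}

Here \emph{admissible} refers to the combinatorial conditions of \cite[\S\S~13--14]{Tim}, which are reproduced in \cite[\S~A.2]{MJT}. Their precise form plays no role below.

\subsection{Galois action on models and on colored data}\label{sec:LV2}
The semidirect product $G\rtimes\Gamma$ acts on the field $K$ and preserves its subfield $\kb$. Hence it permutes the $\kb$-varieties with function field $K$. Explicitly, an element $n$ gives an isomorphism of schemes $Z\to nZ$, which takes an affine chart $\Spec A$ to $\Spec n(A)$.

Let $N$ be the normalizer of $B$ in $G\rtimes\Gamma$. Borel subgroups are conjugate and self-normalizing in $G$, so $N/B\simeq\Gamma$. The group $N$ acts on $\V^G$ and $\DD^B$ by $\nu\mapsto\nu\circ n^{-1}$, and $B$ acts trivially. Thus $\Gamma$ acts on both sets. If $\rho_\gamma(B)=g_\gamma Bg_\gamma^{-1}$, then $g_\gamma^{-1}\gamma\in N$, and therefore $(\gamma\cdot\nu)(f)=\nu(\gamma^{-1}\cdot(g_\gamma\cdot f))$. This is the action introduced by Huruguen \cite[\S~2.2]{Hur} and used in \cite{MJT}.

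\begin{lemma}\label{lem:transport}
If $Z$ is a $G$-model and $\gamma\in\Gamma$, then $\gamma Z$ is a $G$-model and $\FF(\gamma Z)=\gamma\cdot\FF(Z)$.
\end{lemma}

\begin{proof}
The action of $G$ on $X_{0,\kb}$ is defined over $k$, so the action map commutes with $\gamma$. The rational map $G\times\gamma Z\dashrightarrow\gamma Z$ is therefore the $\gamma$-conjugate of the morphism $G\times Z\to Z$. So it is regular, and $\gamma Z$ is a $G$-model.

Choose $n\in N$ above $\gamma$. Since $G$ preserves every $G$-model, $nZ=\gamma Z$. The isomorphism $n\colon Z\to\gamma Z$ satisfies $n(g\cdot z)=(ngn^{-1})\cdot n(z)$, and $n$ normalizes $G$ and $B$. Hence it matches the $G$-orbits, the $G$-stable prime divisors and the colors of $Z$ with those of $\gamma Z$. It preserves inclusions, and it takes the divisor with valuation $\nu$ to the divisor with valuation $\nu\circ n^{-1}=\gamma\cdot\nu$. So the pair attached to the orbit $n(Y)$ is $\gamma\cdot(\V_Y^G,\DD_Y^B)$.
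\end{proof}

\subsection{Descent of models}
By Lemma~\ref{lem:transport} and the injectivity in Theorem~\ref{th:closed}, we have $\gamma\cdot\FF(Z)=\FF(Z)$ if and only if $\gamma Z=Z$. In other words,
\begin{equation}\label{eq:stable}
\FF(Z)\text{ is $\Gamma$-stable}\iff\text{the birational action of $\Gamma$ on $Z$ is regular.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:LV}]
If $X$ is an $F$-model, then $\FF(X_{\kb})$ satisfies (1) by Theorem~\ref{th:closed} and (2) by \eqref{eq:stable}. An affine cover of $X$ gives (3).

Conversely, let $\FF=\FF(Z)$ satisfy (1)--(3). By \eqref{eq:stable}, $\Gamma$ acts on $Z$. The variety $Z$ and the map $\psi\colon X_{0,\kb}\dashrightarrow Z$ are defined over a finite extension $k'$ of $k$. The resulting action of $\Gal(\kb/k')$ agrees with ours on $K$, hence on $Z$. So our action is an equivariant descent datum, and it is effective by (3). Thus $Z=X_{\kb}$ for an $F$-variety $X$. As $\psi$ commutes with $\Gamma$, it descends and makes $X$ an $F$-model.

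Finally, let $X$ and $X'$ be $F$-models with the same colored data. By Theorem~\ref{th:closed}, the birational map $X_{\kb}\dashrightarrow X'_{\kb}$ is an isomorphism. It commutes with $\Gamma$, so it descends to an equivalence between $X$ and $X'$.
\end{proof}

\section{Real forms of homogeneous \texorpdfstring{$\SL_2$}{SL2}-threefolds}\label{sec:SL2}
In this section we prove Theorem~\ref{th:SL2} and keep its notation. Parts (1) and (2) are proved in \S~\ref{sec:cosets}, and part (3) in \S\S~\ref{sec:list}-\ref{sec:loci}. Note that $\ep^2=\pm1$ and $\ep^*=\ep^2\cdot\ep$.

\subsection{Real structures and Hermitian cosets}\label{sec:cosets}

\begin{definition}
A coset $C=aH\subseteq G$ is \emph{$\ep$-Hermitian} if $C^*=\ep^2C$.
\end{definition}

Since $C^*=Ha^*$, such a coset satisfies $HC=C$, and so $a\in N_G(H)$. It follows that the $\ep$-Hermitian cosets contained in $U$ are exactly the cosets of Theorem~\ref{th:SL2}~(1).

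\begin{lemma}\label{lem:cosets}
The $(G,\sigma)$-equivariant real structures on $G/H$ are the maps $\mu_C$ with $C$ an $\ep$-Hermitian coset. Those equivalent to $\mu_C$ are the $\mu_{b^*Cb}$ with $b\in N_G(H)$.
\end{lemma}

\begin{proof}
The $\sigma$-equivariant maps $G\to G/H$ are the antiregular maps
\[
g\mapsto\sigma(g)\ep^{-1}C=(g^*\ep)^{-1}C,\qquad C\in G/H.
\]
Such a map sends $g$ to $g'H$ if and only if
\begin{equation}\label{eq:graph}
g^*\ep g'\in C.
\end{equation}
If it induces an involution of $G/H$, then this relation is symmetric in $g$ and $g'$. Conversely, suppose that the relation is symmetric. It depends on $g'$ only through $g'H$, hence on $g$ only through $gH$, and so it is the graph of an involution of $G/H$. Since $(g^*\ep g')^*=\ep^2\,g'^*\ep g$, symmetry means that $C^*=\ep^2C$.

Conjugating by the automorphism $gH\mapsto gb^{-1}H$ replaces $g,g'$ by $gb^{-1},g'b^{-1}$ in \eqref{eq:graph}. This replaces $C$ by $b^*Cb$.
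\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SL2}~(1)]
Each $b\in G$ has a unique polar decomposition $b=vq$, with $v\in U$ and $q\in G$ positive definite Hermitian. Suppose that $b\in N_G(H)$. For $h\in H$ we can write $bh=h'b$ with $h'\in H$, that is, $(vh)(h^{-1}qh)=(h'v)q$. By uniqueness, $q$ centralizes $H$, and so $v\in N_U(H)$.

Let $C=aH$ be $\ep$-Hermitian, and let $a=up$ be the polar decomposition. Then $p$ centralizes $H$, and $a^*=\ep^2ah$ for some $h\in H$. This equality reads
\[
u^{-1}(upu^{-1})=(\ep^2uh)\,p,
\]
so $p$ commutes with $u$. Hence $p^{1/2}$ commutes with $u$ and $H$, and $C=p^{1/2}(uH)p^{1/2}$. By Lemma~\ref{lem:cosets}, every equivalence class is thus represented by a coset contained in $U$.

Now let $C,C'\subseteq U$ satisfy $C'=b^*Cb$ with $b=vq\in N_G(H)$. Take $w\in v^{-1}Cv$. Then $w'=qwq$ lies in $C'$, and $w(w^{-1}qw)=w'q^{-1}$. By uniqueness $w=w'$, so the cosets $v^{-1}Cv$ and $C'$ are equal. Conversely, $N_U(H)$-conjugate cosets give equivalent structures by Lemma~\ref{lem:cosets}.
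\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SL2}~(2)]
Put $x(g)=g^*\ep g$. By \eqref{eq:graph}, the point $gH$ is real if and only if $x(g)\in C$. The nonempty fibers of $x$ are the cosets $G^\sigma g$, and $x(gh)=h^{-1}x(g)h$ for $h\in H$. So the $G^\sigma$-orbits in the real locus correspond to the $H$-conjugacy classes in $C\cap x(G)$.

We claim that $U\cap x(G)=\Sigma$. Clearly $x(U)=\Sigma$. Let $x(g)$ be unitary. If $\ep=1$, it is positive definite, hence equal to $1$. If $\ep=e$, it is skew-Hermitian of determinant $1$, hence has eigenvalues $i$ and $-i$ and is conjugate to $e$ in $U$. This proves the claim, and so $C\cap x(G)=C\cap\Sigma$.

The orbits are finite in number, closed and connected, so they are the connected components.
\end{proof}

\subsection{The list of real structures}\label{sec:list}
With $\zeta_n=\exp(2\pi i/n)$, put
\[
\w_n=\begin{bmatrix}\zeta_n&0\\0&\zeta_n^{-1}\end{bmatrix},\qquad
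f=\begin{bmatrix}0&i\\i&0\end{bmatrix},\qquad
d=\frac{1}{\sqrt2}\begin{bmatrix}1&i\\i&1\end{bmatrix}.
\]
The matrices $\w_4,e,f$ are the three quaternion units: they anticommute, their squares are $-1$, and $ef=\w_4$. The conjugacy class of $e$ in $U$ is the unit sphere $S$ of their real span, and conjugation identifies $U/\{\pm1\}$ with the rotation group of $S$. By Klein \cite{Kle}, a finite subgroup of $U$ is conjugate in $U$ to exactly one of the following groups, which we call its \emph{type}:
\begin{itemize}[leftmargin=6mm]
\item $A_n=\langle\w_n\rangle$ for $n\geq1$, and $D_n=\langle\w_{2n-4},f\rangle$ for $n\geq4$;
\item the preimage $E_7$ of the rotation group of the octahedron with vertices $\pm\w_4,\pm e,\pm f$, and the preimage $E_6$ of its tetrahedral subgroup, so that $E_7=E_6\sqcup\w_8E_6$;
\item the preimage $E_8$ of an icosahedral group, chosen so that $e\in E_8$.
\end{itemize}
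From now on $H$ is one of these groups.

\begin{proposition}\label{prop:list}
The conjugacy classes in Theorem~\ref{th:SL2}~(1) are represented, without repetition, by the following cosets.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l}
A_n,\ n\text{ odd},\ \ep=1& H,\ -H\\
A_n,\ n\text{ odd},\ \ep=e& eH,\ \text{and also }\w_4H\text{ if }n\geq3\\
A_n,\ n\text{ even}& H,\ eH,\ \text{and also }\w_{2n}H\text{ if }n\geq4\\
D_n& H,\ \w_{4n-8}H\\
E_6& H,\ \w_8H\\
E_7,\ E_8& H
\end{array}
\]
\end{proposition}

\begin{proof}
Suppose first that $-1\in H$. For either $\ep$, the cosets in question are $H$ and the $H'\setminus H$, where $H'\subseteq U$ is a group containing $H$ with index two. So we must classify the pairs $H\subset H'$ up to conjugacy in $U$. To do so, we take $H'$ in Klein's list and look at its subgroups of index two containing $-1$.

A cyclic group has at most one. The groups $E_6$ and $E_8$ have none, and $E_7$ has only $E_6$, since modulo $\pm1$ these three groups are $\mathfrak A_4$, $\mathfrak A_5$ and $\mathfrak S_4$. The group $D_{m+2}=\langle\w_{2m},f\rangle$ has $A_{2m}$ and, for $m$ even, the two subgroups $\langle\w_m,f\rangle$ and $\langle\w_m,f\w_{2m}\rangle$, which are exchanged by $\w_{4m}$. For $m=2$ all three are cyclic, and $E_6$ permutes them transitively.

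Hence a pair is determined up to conjugacy by the types of $H$ and $H'$, and the possible types are
\[
A_{2m}\subset A_{4m},\qquad A_{2m}\subset D_{m+2}\ (m\geq2),\qquad D_n\subset D_{2n-2},\qquad E_6\subset E_7.
\]
This gives the last four rows.

If $-1\notin H$, then $H=A_n$ with $n$ odd. The group $A_{2n}=H\cup-H$ has the same normalizer as $H$, and the first case applies to its coset $C\cup-C$. Since $\w_{4n}A_{2n}=\w_4A_{2n}$, the coset $C$ is, up to sign and conjugacy, exactly one of $H$, $eH$ and (if $n\geq3$) $\w_4H$. The condition $u^2\in\ep^2H$ selects the first for $\ep=1$ and the others for $\ep=e$. Finally, $H$ and $-H$ are not conjugate, whereas the signs of $eH$ and $\w_4H$ are changed by conjugation by $\w_4$ and $e$ respectively.
\end{proof}

We have $\mu_C(gH)=\sigma(g)tH$ where $C=\ep tH$. As $t$ runs through its values in Appendix~\ref{ap:table}, the coset $\ep tH$ runs through the list of Proposition~\ref{prop:list}. (For $\ep=e$, use that $ef=\w_4$ and that $e$ lies in $D_{2n-2}$, $E_6$, $E_7$ and $E_8$.) This proves the list of real structures.

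\subsection{The real loci}\label{sec:loci}
For $\sigma_c$ we have $\Sigma=\{1\}$. By Theorem~\ref{th:SL2}~(2), the real locus is $U/H$ if $C=H$, and it is empty otherwise.

For $\sigma_s$ we have $\Sigma=S$. We must find the $H$-orbits in $C\cap S$ and write a point of each as $x(g)=g^*eg$. The diagonal matrices in $S$ are the two \emph{poles} $\pm\w_4$. The antidiagonal matrices in $U$ are the $e\w$ with $\w\in U$ diagonal; they form the \emph{equator} of $S$. For such $\w$ we have
\begin{equation}\label{eq:x}
x(\w)=\w^{-1}e\w=e\w^2,\qquad f^{-1}(e\w)f=-e\w^{-1},\qquad x(d^{\pm1})=\pm\w_4.
\end{equation}

\smallskip\noindent$\bullet$ \textbf{Case $H=A_n$.}
The coset $eH$ consists of the points $e\w_n^j$ of the equator, $j\in\Z/n\Z$, and $\w_n$ acts by $j\mapsto j+2$. For $n$ odd there is one orbit, given by $g=1$. For $n$ even there are two, given by $g=1$ and $g=\w_{2n}$.

The other cosets are diagonal, so they can meet $S$ only at the poles. These are fixed by $H$ and are given by $g=d^{\pm1}$. For $n$ odd, $\w_4H$ contains the pole $\w_4$ only. For $n$ even, both poles lie in $H$ if $4\mid n$, and in $\w_{2n}H$ otherwise.

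\smallskip\noindent$\bullet$ \textbf{Case $H=D_n$.}
Put $m=n-2$ and $y_j=e\w_{4m}^j=x(\w_{8m}^j)$. The set $eH\cap S$ consists of the poles $\pm ef$ and of the $y_j$ with $j$ even. The other coset $e\w_{4m}H$ meets $S$ in the $y_j$ with $j$ odd. The poles are exchanged by $f$, so they form one orbit, given by $g=d$.

By \eqref{eq:x}, the generators $\w_{2m}$ and $f$ act on the $y_j$ by $j\mapsto j+4$ and $j\mapsto2m-j$. In terms of $j$ modulo $4$, the orbits are therefore
\[
\{0\},\ \{2\},\ \{1,-1\}\quad\text{for $n$ even},\qquad\{0,2\},\ \{1\},\ \{-1\}\quad\text{for $n$ odd}.
\]
The indices $j=0,2,\pm1$ are given by $g=1,\ \w_{4n-8},\ \w_{8n-16}^{\pm1}$.

\smallskip\noindent$\bullet$ \textbf{Case $H=E_6$, $E_7$ or $E_8$.}
The points of $S$ are the elements of $U$ that act as half-turns, each about the axis through itself. So $E_6\cap S$ consists of the $6$ vertices of the octahedron, and $\w_8E_6\cap S$ of its $12$ edge midpoints (projected to $S$). The tetrahedral group has order $12$ and acts on these two sets with stabilizers of order $2$ and $1$. Hence each set is a single orbit under $E_6$, and also under $E_7$. They contain $x(1)=e$ and $x(\w_{16})=e\w_8$ respectively. Likewise, $E_8\cap S$ consists of the $30$ edge midpoints of an icosahedron, which form the single orbit of $x(1)=e$.

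\smallskip
These are the real loci of Appendix~\ref{ap:table}, and the proof of Theorem~\ref{th:SL2} is complete.\qed

\section{Two complements}\label{sec:compl}

\subsection{Real forms in the almost homogeneous case}
Let $H\subseteq G=\SL_2(\C)$ be finite. We recall some facts on the equivariant embeddings of $G/H$ from \cite[\S~9]{LV} and \cite{Bou}. Each color $j$ is the zero set of a $B$-eigenvector $f_j\in\C[G]^H$ of degree $|H|$, unique up to a scalar. Up to a positive factor, an element of $\V^G$ is a valuation $\nu(j,r)$, with value $r$ on $f_j$ and $-1$ on the other $f_{j'}$. An orbit $Y$ is of type $\BB_0$ or $\BB_-$ if $\V_Y^G=\{\nu(j,r)\}$ with $r>0$ and $\DD_Y^B$ contains every color other than $j$. Call these orbits \emph{special}. They are closed and finite in number, and an embedding is quasiprojective if and only if it has at most one of them \cite[\S~6.7.1, Proposition~13]{Bou}.

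We also use that, for a quasiprojective open subset $V$ of a normal $G$-variety, $G\cdot V$ is quasiprojective \cite[Corollary~3]{Ben}. The following deduction is essentially that of \cite{MJT}.

\begin{corollary}[{\cite[Theorem~5.7]{MJT}}]
An equivariant real structure $\mu$ on $G/H$ extends to an effective one on an equivariant embedding $X$ if and only if $\FF(X)$ is $\Gamma$-stable and every special orbit is $\Gamma$-stable.
\end{corollary}

\begin{proof}
By \eqref{eq:stable}, $\mu$ extends if and only if $\FF(X)$ is $\Gamma$-stable. Assume this. The group $N$ of \S~\ref{sec:LV2} permutes the lines $\C f_j$, so $\gamma\cdot\nu(j,r)=\nu(\gamma\cdot j,r)$, and $\mu$ permutes the special orbits. If it stabilizes each of them, then the open subsets obtained by removing all but at most one are $\Gamma$-stable and quasiprojective, and they cover $X$.

Conversely, let $\mu$ be effective and let $Y$ be special. Choose a $\Gamma$-stable affine open subset $V$ meeting $Y$. Then $G\cdot V$ is quasiprojective and contains $Y$ and $\mu(Y)$, so $\mu(Y)=Y$.
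\end{proof}

\subsection{Inner twists}
We return to a perfect field $k$ and a connected linear group $G$. Let $X=G/H$ carry a $(G,\rho)$-equivariant descent datum $\mu$. Then $\Gamma$ acts on $\cA=\Aut^G(X)$ by ${}^\gamma a=\mu_\gamma a\mu_\gamma^{-1}$.

Let $c\colon\Gamma\to G$ be a locally constant map, normalized by $c_1=1$, such that $\rho_{c,\gamma}=\inn_{c_\gamma}\circ\,\rho_\gamma$ is the descent datum of a form $F_c$ of $G$. The elements $z_{\gamma,\delta}=c_\gamma\rho_\gamma(c_\delta)c_{\gamma\delta}^{-1}$ lie in the center $Z(G)$, so they act on $X$ as central elements of $\cA$. By definition, the class $\Delta_H([\rho_c])\in\mathrm{H}^2(\Gamma,\cA)$ that they determine is \emph{neutral} if some locally constant map $a\colon\Gamma\to\cA$ satisfies
\begin{equation}\label{eq:neutral}
a_{\gamma\delta}=a_\gamma\,{}^\gamma a_\delta\,z_{\gamma,\delta}\qquad\text{for all }\gamma,\delta\in\Gamma.
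\end{equation}
The criterion below is due to Borovoi and Gagliardi \cite[Theorem~1.6]{BG}, and the proof is the standard twisting argument.

\begin{proposition}[{\cite[Theorem~1.3]{MJT}}]
The variety $X$ has a $(k,F_c)$-form if and only if $\Delta_H([\rho_c])$ is neutral. This holds if $Z(G)\subseteq H$, for instance if $H=N_G(H)$. If it holds, and if $\cA$ is abelian or $Z(G)\subseteq H$, then the isomorphism classes of $(k,F)$-forms and of $(k,F_c)$-forms of $X$ are in bijection.
\end{proposition}

\begin{proof}
The $\gamma$-semilinear automorphisms of $X$ that are equivariant for $\rho_{c,\gamma}$ are the maps $\mu'_\gamma=a_\gamma c_\gamma\mu_\gamma$ with $a_\gamma\in\cA$. Since $\cA$ commutes with $G$,
\[
\mu'_\gamma\mu'_\delta=a_\gamma\,{}^\gamma a_\delta\,z_{\gamma,\delta}\,c_{\gamma\delta}\,\mu_{\gamma\delta}.
\]
So $\mu'$ is an action exactly when \eqref{eq:neutral} holds. Such an action is a descent datum if and only if it agrees with $\mu$ on an open subgroup, that is, if and only if $a$ is locally constant. If $Z(G)\subseteq H$, then $Z(G)$ acts trivially on $X$ and we may take $a=1$.

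In both cases of the last assertion, we may thus take $a$ with values in the center of $\cA$. Then $\mu$ and $\mu'$ induce the same action on $\cA$. Hence $(b_\gamma\mu_\gamma)\mapsto(b_\gamma\mu'_\gamma)$, for $b$ a continuous $1$-cocycle with values in $\cA$, is a bijection between the two sets of descent data. It commutes with conjugation by $\cA$.
\end{proof}

\appendix
\section{Real structures and real loci for \texorpdfstring{$\SL_2(\C)/H$}{SL2(C)/H}}\label{ap:table}
Each equivalence class contains exactly one of the structures $gH\mapsto\sigma(g)tH$ below. The representatives are those of \cite[Appendix~C]{MJT}. For $\sigma_s$, the real locus is the disjoint union of the orbits $\SL_2(\R)\cdot gH$, with $g$ as indicated. For $\sigma_c$, it is $\SU_2/H$ if $t=1$, and it is empty otherwise.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l||c|l||l|}
\hline
H& t\text{ for }\sigma_s&\text{elements }g& t\text{ for }\sigma_c\\
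\hline\hline
A_1&1&1&1,\ -1\\
\hline
A_2&1&1,\ \w_4&1,\ e\\
&e&\text{none}&\\
\hline
A_n,\ n\geq3\text{ odd}&1&1&1,\ -1\\
&f&d&\\
\hline
A_n,\ n\geq4\text{ even}&1&1,\ \w_{2n}&1,\ e,\ \w_{2n}\\
&e&d,\ d^{-1}\text{ if }4\mid n;\text{ none otherwise}&\\
&e\w_{2n}&d,\ d^{-1}\text{ if }4\nmid n;\text{ none otherwise}&\\
\hline
D_n,\ n\geq4\text{ even}&1&1,\ \w_{4n-8},\ d&1,\ \w_{4n-8}\\
&\w_{4n-8}&\w_{8n-16}&\\
\hline
D_n,\ n\geq5\text{ odd}&1&1,\ d&1,\ \w_{4n-8}\\
&\w_{4n-8}&\w_{8n-16},\ \w_{8n-16}^{-1}&\\
\hline
E_6&1&1&1,\ \w_8\\
&\w_8&\w_{16}&\\
\hline
E_7&1&1,\ \w_{16}&1\\
\hline
E_8&1&1&1\\
\hline
\end{array}
\]

\end{document}
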